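\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\Hfin}{{\mathcal H}_{\rm fin}}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gr}{gr}
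\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Green's matrices for arbitrary deficiency indices]
{On Green's Matrices for Finite Difference Hamiltonian Systems with
Arbitrary Deficiency Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34B20, 39A70; Secondary 34B27, 47B25, 47B36}
\keywords{Discrete Hamiltonian systems, Weyl--Titchmarsh theory, Green's
matrices, intermediate deficiency indices, regular approximations}

\begin{abstract}
We construct whole-line and half-line Green's matrices for singular
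$2m\times 2m$ finite difference Hamiltonian systems with arbitrary deficiency
indices, and we determine which of them are limits of regular self-adjoint
problems with separated boundary conditions. The limit point and limit circle
cases are the only ones in which all limits are self-adjoint. For deficiency
indices $(n,n)$ and compact resolvent, the limits correspond to the rational
inner $n\times n$ functions of degree at most $m-n$. In general the limits obey
a rank inequality. For every pair of indices less than $m$ we exhibit a Jacobi
matrix whose finite sections attain everything this inequality permits.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Weyl's approach to a singular boundary value problem has three steps: \\
$(i)$ One solves regular self-adjoint problems on finite intervals. \\
$(ii)$ One passes to limits of their $M$-functions as the intervals expand. \\
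$(iii)$ One builds a Green's matrix from these limits and identifies the
boundary value problem that it solves.

Clark and Gesztesy \cite{CG04} carried this out for finite difference
Hamiltonian systems, following the work of Hinton and Shaw \cite{HS83},
\cite{HS84} on differential systems. Their principal results,
\cite[Theorems 3.1 and 3.4]{CG04} and the half-line versions of these, complete
step $(iii)$ when each infinite endpoint is in the limit point or limit circle
case. We remove this restriction and determine exactly which Green's matrices
the procedure produces. Outside the two extreme cases, some of them belong to no
self-adjoint realization of the system. Their boundary conditions at infinity
can depend on the spectral parameter, although those of the approximating
problems do not.

We first review what is known. After \cite{CG04}, Weyl--Titchmarsh theory was
developed for discrete Hamiltonian systems by Shi \cite{Sh06}, and for discrete
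symplectic systems in \cite{CZ10} and \cite{SZ14}. Deficiency indices and
self-adjoint extensions are described in \cite{RS11}, \cite{RS14}, \cite{ZC22},
and the resolvent in the limit point case in \cite{Ze22}. For matrix-valued
Jacobi operators with arbitrary deficiency indices, Schulz-Baldes \cite{SB10}
parametrized the maximal symmetric extensions by points of the limiting Weyl
surface and computed their resolvents (see also \cite{Or76}, \cite{Re96} on the
geometry of limiting disks). Dyukarev \cite{Dy06}, \cite{Dy10} showed that all
pairs of indices less than the block size occur. Intermediate indices also
appear in models of quantum optics \cite{FSBL26}, where the behavior of
truncations is a practical concern. For differential systems, generalized
resolvents and their Green's functions are described in \cite{AMM13} and
\cite{Mo14}. The underlying abstract parametrization is due to \v{S}traus
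\cite{St54}.

Less is known about step $(ii)$. For ordinary differential operators, Coddington
\cite{Co54}, \cite{Co58} showed that regular Green's functions have convergent
subsequences and that the limits give generalized resolvents. The literature on
regular approximations (e.g., \cite{BEWZ93}, \cite{SW95}) starts from a given
self-adjoint realization and designs regular problems that converge to it. Liu
and Shi \cite{LS17} did this for discrete Hamiltonian systems with equal
deficiency indices. They obtain spectral exactness in the limit circle case. In
the intermediate cases they obtain spectral inclusion, under an additional
assumption on square summable solutions at a real point. We are not aware of an
earlier description of the set of all limits in the intermediate cases, even for
Jacobi or differential operators.

The systems in question have the form
\begin{equation}\label{HS}
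\calS_\rho y=(zA+B)y,\qquad
\calS_\rho=\begin{pmatrix}0&\rho S^+\\ \rho^-S^-&0\end{pmatrix},\qquad z\in\bbC.
\end{equation}
Here $S^\pm f=f^\pm=f(\,\cdot\pm1)$, the coefficients $A(k)\geq0$ and
$B(k)=B(k)^*$ are $2m\times2m$ matrices, and $\rho(k)>0$ is an $m\times m$
matrix, $k\in\bbZ$. On a half-line, with a self-adjoint boundary condition at the
finite endpoint, \eqref{HS} defines a symmetric relation $T$ with deficiency
indices $0\leq n_\pm\leq m$. We speak of the \emph{limit point} case if
$n_+=n_-=0$ and of the \emph{limit circle} case if $n_+=n_-=m$.

In Section \ref{s2} we parametrize the holomorphic functions with values in the
limiting Weyl disks by contractive holomorphic $n_+\times n_-$ functions $F$ on
the upper half-plane. This is \v{S}traus' parametrization adapted to \eqref{HS},
and we prove what we need of it. Self-adjoint boundary conditions correspond to
constant unitary $F$.

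In Section \ref{s3} we show that the limits of regular $M$-functions are
precisely those with parameter
\begin{equation}\label{1.2}
F=V_{1,1}+V_{1,2}Y(I-V_{2,2}Y)^{-1}V_{2,1}
\end{equation}
(Theorem \ref{tlim}). Here $V$ is an arbitrary constant unitary $m\times m$
matrix. The function $Y$ ranges over a set $\calE$ that records the solutions
whose mass escapes to infinity and does not involve the boundary conditions at
the moving endpoint. It follows that
\begin{equation}\label{1.3}
\rank(I-F(z)^*F(z))\leq m-n_+ .
\end{equation}
If $T$ has a self-adjoint extension with compact resolvent, the answer depends
only on $m$ and $n=n_\pm$: the limits correspond to the rational inner functions
of degree at most $m-n$ (Theorem \ref{tdisc}). In this case every self-adjoint
extension is also a norm resolvent limit of regular problems.

In Section \ref{s4} we prove that \eqref{1.3} is the only restriction valid for
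all systems. For any $n_\pm<m$ we construct a single Jacobi matrix with these
indices whose Dirichlet truncations accumulate at every function satisfying
\eqref{1.3} (Theorem \ref{tuniv}). If $n_++n_-\leq m$, this means every
holomorphic function with values in the limiting disks.

Section \ref{s5} contains the resulting theorems on Green's matrices, which
extend \cite[Theorems 3.1 and 3.4--3.8]{CG04} to all deficiency indices. They
also show that the endpoint assumption of \cite{CG04} is necessary and
sufficient for Weyl's procedure to produce only self-adjoint problems.

\section{Weyl--Titchmarsh Functions for Arbitrary Deficiency Indices}\label{s2}

All intervals consist of integers. We write $\bbC_+$ for the open upper
half-plane and abbreviate
\begin{equation}
\zeta=\zeta(z)=(z-i)/(z+i),\qquad z\in\bbC_+.
\end{equation}
The class $\Sch^{r\times s}$ consists of the holomorphic functions on $\bbC_+$
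whose values are contractive $r\times s$ matrices, and $\Sch_0^{r\times s}$ of
those that vanish at $i$. By the Schwarz lemma, $\|Y(z)\|\leq|\zeta|$ for
$Y\in\Sch_0^{r\times s}$. We allow $r=0$ or $s=0$, and count the $0\times0$
matrix as unitary. The group of unitary $m\times m$ matrices is ${\rm U}(m)$. A
vector or subspace is \emph{neutral} for a form if the form vanishes on it.

For sequences $y,w$ of vectors or matrices with $2m$ rows, we set
\begin{gather}
y=\begin{pmatrix}y_1\\y_2\end{pmatrix},\quad
\hatt y=\begin{pmatrix}y_1\\y_2^+\end{pmatrix},\quad
J=\begin{pmatrix}0&I_m\\-I_m&0\end{pmatrix},\quad
I_\rho=\begin{pmatrix}\rho&0\\0&\rho\end{pmatrix},\\
[y,w](k)=\hatt y(k)^*I_\rho(k)J\,\hatt w(k),\qquad
(y,w)_{\mathcal I}=\sum_{k\in\mathcal I}y(k)^*A(k)w(k).
\end{gather}
The Hilbert space defined by $(\cdot,\cdot)_{\mathcal I}$, with sequences of norm
zero factored out, is $\ell^2_A(\mathcal I)$. We omit $\mathcal I$ when it is the
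entire underlying interval.

\begin{hypothesis}\label{h}
Let $A(k)\geq0$, $B(k)=B(k)^*$, and $\rho(k)>0$, and let the upper right
$m\times m$ block $zA_{1,2}(k)+B_{1,2}(k)$ be invertible, for all $k\in\bbZ$ and
$z\in\bbC$. Suppose there is an $\ell_0\in\bbN$ such that every nontrivial
solution $y$ of \eqref{HS} satisfies $(y,y)_{(0,\ell_0]}>0$ and
$(y,y)_{(-\ell_0,0]}>0$.
\end{hypothesis}

This is the hypothesis of \cite{CG04}, except that definiteness is required on
two intervals rather than on all nontrivial ones. Until Section \ref{s5} we work
on $(0,\infty)$ and use only the corresponding part of Hypothesis \ref{h}.

At the point $k$, the equation
\begin{equation}\label{inh}
(\calS_\rho-B)y=Af
\end{equation}
links $\hatt y(k-1)$ and $\hatt y(k)$. Thus a solution on $(c,d]$ consists of the
vectors $\hatt y(k)$, $c\leq k\leq d$. If $f=zy+g$ with $z$ and $g$ given, then
any one of these vectors can be prescribed, and it determines the others. If the
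pairs $(y,f)$ and $(w,g)$ satisfy \eqref{inh} on $(c,d]$, summation by parts
gives Green's identity
\begin{equation}\label{green}
[y,w](d)-[y,w](c)=(y,g)_{(c,d]}-(f,w)_{(c,d]}.
\end{equation}

Let $\calB$ be the set of $\beta\in\bbC^{m\times2m}$ with $\beta\beta^*=I_m$ and
$\beta J\beta^*=0$, and put $\wti\beta(k)=\beta I_\rho(k)^{1/2}$. The kernels of
the matrices $\wti\beta(k)$ are exactly the $m$-dimensional neutral subspaces of
$[\cdot,\cdot](k)$, that is, the self-adjoint boundary conditions at $k$. Fix
$\alpha\in\calB$ and put $\wti\alpha=\wti\alpha(0)$. Let
$\Psi(z)=(\Theta(z)\;\,\Phi(z))$ be the fundamental system of \eqref{HS} with
$\hatt\Psi(z,0)=I_\rho(0)^{-1/2}(\alpha^*\;\,J\alpha^*)$. Then
\begin{equation}\label{wr}
[\Psi(\bar z),\Psi(z)](k)=-J,\qquad [\Phi(z),y](0)=\wti\alpha\,\hatt y(0).
\end{equation}
By \eqref{green}, \eqref{wr}, and unique solvability,
$\hatt y(k)=\hatt\Psi(z,k)c(k)$ defines a solution of \eqref{inh} with $f=zy+g$ if
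and only if
\begin{equation}\label{voc}
c(k)-c(k-1)=J\Psi(\bar z,k)^*A(k)g(k).
\end{equation}

For nonreal $z$, $M\in\bbC^{m\times m}$, and $\ell_0\leq\ell\leq\infty$, put
\begin{equation}\label{delta}
U=U(z,M)=\Theta(z)+\Phi(z)M,\qquad
\Delta_\ell(z,M)=\frac{\Im(M)}{\Im(z)}-(U,U)_{(0,\ell]}.
\end{equation}
By \eqref{green},
\begin{equation}\label{flux}
[U,U](\ell)=-2i\Im(z)\Delta_\ell(z,M).
\end{equation}
The \emph{Weyl disk} $\calD_\ell(z)$ is the set of $M$ with
$\Delta_\ell(z,M)\geq0$. For $\ell=\infty$ this includes convergence of the sum
in \eqref{delta}, so that $\calD_\infty(z)=\bigcap_{\ell<\infty}\calD_\ell(z)$ is
the limiting disk of \cite{CG04}. Elements of $\calD_\ell(z)$ satisfy
$\Im(M)/\Im(z)>0$. For finite $\ell\geq \ell_0$ and $\beta\in\calB$, the
\emph{regular $M$-function} is
\begin{equation}\label{regM}
M(z,\ell,\beta)=-\big(\wti\beta(\ell)\hatt\Phi(z,\ell)\big)^{-1}
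\wti\beta(\ell)\hatt\Theta(z,\ell).
\end{equation}
The inverse exists by \eqref{green} and definiteness, and
$\Delta_\ell(z,M(z,\ell,\beta))=0$ by \eqref{flux}. From now on a subscript
$\ell=\infty$ is omitted.

Let $\calH_\ell=\ell^2_A((0,\ell])\subseteq\calH$, let $P_\ell$ denote restriction
to $(0,\ell]$, and let $\Hfin=\bigcup_{\ell<\infty}\calH_\ell$. For $g\in\Hfin$
define $y=G(z,M)g$ by
\begin{equation}\label{G}
\hatt y(k)=\hatt U(z,M)(k)\,(\Phi(\bar z),g)_{(0,k]}
+\hatt\Phi(z,k)\,(U(\bar z,M^*),g)_{(k,\infty)}.
\end{equation}
By \eqref{voc}, $y$ solves \eqref{inh} with $f=zy+g$, and
$\wti\alpha\hatt y(0)=0$. Moreover,
\begin{gather}
\hatt y(k)=\hatt U(z,M)(k)\,\eta\ \text{ if } g\in\calH_k,\quad\text{where }
\eta=(\Phi(\bar z),g),\label{tail}\\
G(z,M)g=G(z,0)g+\Phi(z)M\eta. \label{affine}
\end{gather}
By definiteness, $g\mapsto\eta$ maps $\calH_{\ell_0}$ onto $\bbC^m$.

Since $A$ may be singular, we use linear relations. Let $T_\ell^{\max}$ consist
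of the pairs $(y,f)\in\calH_\ell\times\calH_\ell$ such that some representative
of $y$ solves \eqref{inh} on $(0,\ell]$ with $\wti\alpha\hatt y(0)=0$. This
representative is unique by definiteness, and we always use it. For finite
$\ell$, let $T_\ell$ be the set of $(y,f)\in T^{\max}_\ell$ with
$\hatt y(\ell)=0$. Extension by zero gives $T_\ell\subseteq T_{\ell+1}$, and we
let $T=T_\infty$ be the closure of the union. By \eqref{green}, each $T_\ell$ is
a closed symmetric relation in $\calH_\ell$. Finally, put
\begin{equation}
\calN_\ell(z)=\{P_\ell\Phi(z)v\,|\,v\in\bbC^m\}\cap\calH_\ell,\qquad
n_\pm=\dim\calN(\pm i).
\end{equation}
Note that $\dim\calN_\ell(z)=m$ for $\ell_0\leq\ell<\infty$.

\begin{lemma}\label{ladj}
Assume Hypothesis \ref{h} and let $\ell_0\leq\ell\leq\infty$, $z\in\bbC$. Then
$\calH_\ell\ominus\ran(T_\ell-\bar z)=\calN_\ell(z)$, and the adjoint of $T_\ell$
in $\calH_\ell$ is $T_\ell^{\max}$.
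\end{lemma}
\begin{proof}
Let $\ell<\infty$ and $g\in\calH_\ell$. Solve \eqref{inh} with $f=\bar zy+g$ and
$\hatt y(\ell)=0$. By \eqref{green} and \eqref{wr},
$\wti\alpha\hatt y(0)=-(\Phi(z),g)$, which proves the first claim for finite
$\ell$. Hence $g\perp\ran(T-\bar z)$ if and only if $P_kg=P_k\Phi(z)v_k$ with some
$v_k\in\bbC^m$ for every finite $k\geq\ell_0$. By definiteness $v_k$ is
independent of $k$. This proves the first claim for $\ell=\infty$.

Green's identity gives $T_\ell^{\max}\subseteq T_\ell^*$. Conversely, let
$(y,f)\in T_\ell^*$, and let $w$ solve $(\calS_\rho-B)w=Af$ with $\hatt w(0)=0$.
For finite $k\in[\ell_0,\ell]$ and $(y',f')\in T_k$ one has
$(y,f')=(f,y')=(w,f')_{(0,k]}$. Thus $P_k(y-w)\in\calN_k(0)$. As before, $y$ is
represented by $w+\Phi(0)v$ for some $v\in\bbC^m$.
\end{proof}

Let $Q_\ell^\pm$ be the orthogonal projection of $\calH$ onto
$\ran(T_\ell\pm i)$. Define a partial isometry $C_\ell$ in $\calH$ by
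\begin{equation}
C_\ell(f-iy)=f+iy,\quad (y,f)\in T_\ell,\qquad C_\ell(I-Q_\ell^-)=0.
\end{equation}
Choose isometries $E_\ell^\pm$ onto $\calN_\ell(\pm i)$, defined on $\bbC^m$ if
$\ell<\infty$ and on $\bbC^{n_\pm}$ if $\ell=\infty$. Then
$E_\ell^\pm(E_\ell^\pm)^*=P_\ell-Q_\ell^\pm$. For $y,f\in\calH_\ell$ put
$\Gamma_\pm=\Gamma_\pm(y,f)=(E_\ell^\pm)^*(f\pm iy)$. The identity
\begin{equation}\label{pol}
(f+iy,g+iw)-(f-iy,g-iw)=2i\big((f,w)-(y,g)\big)
\end{equation}
shows that $(y,f)\in T_\ell^*$ if and only if $f+iy-C_\ell(f-iy)$ is orthogonal to
$\ran(T_\ell+i)$, that is,
\begin{equation}\label{vN}
f+iy=C_\ell(f-iy)+E_\ell^+\Gamma_+(y,f).
\end{equation}
For two elements of $T_\ell^*$, \eqref{green}, \eqref{pol}, and \eqref{vN} give
\begin{equation}\label{bform}
\Gamma_+(y,f)^*\Gamma_+(w,g)-\Gamma_-(y,f)^*\Gamma_-(w,g)=-2i[y,w](\ell).
\end{equation}
Taking $f=zy$ in \eqref{vN}, one also finds
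\begin{equation}\label{Nz}
\calN_\ell(z)=\ran\big((I-\zeta C_\ell)^{-1}E_\ell^+\big),\qquad z\in\bbC_+.
\end{equation}
In particular, $\dim\calN(z)=n_+$ throughout $\bbC_+$.

Let $F$ be a contractive matrix, of size $m\times m$ if $\ell<\infty$ and
$n_+\times n_-$ if $\ell=\infty$. For $z\in\bbC_+$ put
\begin{equation}\label{R}
W=W_\ell(F)=C_\ell+E_\ell^+F(E_\ell^-)^*,\qquad
R_\ell(z,F)=\frac{1}{z+i}(W-P_\ell)(I-\zeta W)^{-1}.
\end{equation}
Note that $\|W\|\leq1$. By \eqref{vN}, a pair $(y,f)$ belongs to $T_\ell^*$ and
satisfies $\Gamma_+=F\Gamma_-$ if and only if $f+iy=Wu$, where $u=f-iy$. In this
case $2iy=(W-I)u$ and $2i(f-zy)=(z+i)(I-\zeta W)u$. Hence, for $g\in\calH_\ell$,
$y=R_\ell(z,F)g$ is the unique solution of
\begin{equation}\label{bvp}
(y,zy+g)\in T_\ell^{\max},\qquad \Gamma_+(y,zy+g)=F\,\Gamma_-(y,zy+g).
\end{equation}
On $\calH_\ell$, the operator $R=R_\ell(z,F)$ satisfies
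\begin{equation}\label{RW}
I+(z-i)R=(1-\zeta)(I-\zeta W)^{-1},\qquad W=(I+(z+i)R)(I+(z-i)R)^{-1},
\end{equation}
so it determines $F=(E_\ell^+)^*WE_\ell^-$. As in von Neumann's theory, the
resolvents of the self-adjoint extensions of $T$ in $\calH$ are the functions
$R(\cdot,F)$ with constant unitary $F$.

\begin{lemma}\label{lpar}
Assume Hypothesis \ref{h} and let $\ell_0\leq\ell\leq\infty$, $z\in\bbC_+$. \\
$(i)$ The relation
\begin{equation}\label{GR}
P_\ell G(z,M)g=R_\ell(z,F)g,\qquad g\in\calH_\ell\cap\Hfin,
\end{equation}
defines a bijection between the matrices $M\in\calD_\ell(z)$ and the contractions
$F$. Moreover, $\rank\Delta_\ell(z,M)=\rank(I-F^*F)$. \\
$(ii)$ If $\ell<\infty$, then $M(z,\ell,\beta)$ corresponds to a matrix
$V\in{\rm U}(m)$ that is independent of $z$. Every $V\in{\rm U}(m)$ arises from
some $\beta\in\calB$. \\
$(iii)$ If $\ell=\infty$ and $M\in\calD(z)$, then the columns of $U(\bar z,M^*)$
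belong to $\calH$. For $z=i$ one has $\Delta(-i,M^*)\geq0$, with equality if and
only if $FF^*=I$.
\end{lemma}
\begin{proof}
$(i)$ Suppose the columns of $P_\ell U(z,M)$ belong to $\calH_\ell$, and let
$y=G(z,M)g$. By \eqref{flux}, \eqref{tail}, and \eqref{bform}, the boundary
values of $(y,zy+g)$ satisfy
\begin{equation}\label{key}
|\Gamma_-|^2-|\Gamma_+|^2=4\Im(z)\,\eta^*\Delta_\ell(z,M)\eta.
\end{equation}
If $M\in\calD_\ell(z)$, there is therefore a contraction $F$ with
$\Gamma_+=F\Gamma_-$ for all $g$. Uniqueness in \eqref{bvp} gives \eqref{GR}, and
$F$ is unique by \eqref{RW}.

Conversely, let $F$ be given. The difference $R_\ell(z,F)g-G(z,0)g$ solves
\eqref{HS} on $(0,\ell]$ and satisfies the boundary condition at $0$. So it equals
$\Phi(z)v$, with $v$ linear in $g$. If $\eta=0$, then $g\in\ran(T_k-z)$ for some
finite $k\leq\ell$ by Lemma \ref{ladj}. Both terms of the difference then equal
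the solution with $\hatt y(k)=0$, and $v=0$. Thus $v=M\eta$ for a unique matrix
$M$, and \eqref{GR} follows from \eqref{affine}. By \eqref{tail}, the columns of
$P_\ell U(z,M)$ belong to $\calH_\ell$, and \eqref{key} shows that
$M\in\calD_\ell(z)$.

The left-hand side of \eqref{key} equals $\Gamma_-^*(I-F^*F)\Gamma_-$, where
$\Gamma_-=2i(z+i)^{-1}(E_\ell^-)^*(I-\zeta W)^{-1}g$. The maps $g\mapsto\Gamma_-$
and $g\mapsto\eta$ are both onto, so the two ranks agree.

$(ii)$ By \eqref{voc} and definiteness, $(y,f)\mapsto\hatt y(\ell)$ maps
$T_\ell^{\max}$ onto $\bbC^{2m}$. Its kernel is $T_\ell$, on which $\Gamma_\pm$
vanish. Thus $\hatt y(\ell)\mapsto(\Gamma_+,\Gamma_-)$ is a well-defined linear
map of $\bbC^{2m}$. By \eqref{bform} it is bijective and carries the
$m$-dimensional neutral subspaces of $[\cdot,\cdot](\ell)$ onto those of
$|\Gamma_+|^2-|\Gamma_-|^2$. The latter are given by $\Gamma_+=V\Gamma_-$,
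$V\in{\rm U}(m)$. It remains to note that $y=G(z,M(z,\ell,\beta))g$ satisfies
$\wti\beta(\ell)\hatt y(\ell)=0$ for $g\in\calH_\ell$, by \eqref{tail}.

$(iii)$ Let $g,g'\in\Hfin$, $y=G(z,M)g$, and $w=G(\bar z,M^*)g'$. By \eqref{wr} and
\eqref{tail}, $[w,y](k)$ vanishes for $k=0$ and for large $k$. Hence
$(w,g)=(g',y)$, which means that $w=R^*g'\in\calH$ with $R=R(z,F)$. The first
claim now follows from \eqref{tail}. For $z=i$ one has $R=(W-I)/(2i)$. With
$\eta'=(\Phi(i),g')$, \eqref{green} and \eqref{flux} give
\begin{equation*}
(\eta')^*\Delta(-i,M^*)\eta'=\big(g',(\Im(R)-RR^*)g'\big)
=\tfrac14\big(g',(I-WW^*)g'\big).
\end{equation*}
Since $I-WW^*=E^+(I-FF^*)(E^+)^*$, the second claim follows.
\end{proof}

The columns of $U(z,M)$ and $\Phi(z)$ together form a basis of solutions.
Therefore \eqref{HS} has exactly $m+n_+$ linearly independent solutions in $\calH$
for $z\in\bbC_+$, and exactly $m+n_-$ for $z=-i$.

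\begin{definition}\label{dWT}
A \emph{Weyl--Titchmarsh function} is a holomorphic function $M$ on $\bbC_+$ with
$M(z)\in\calD(z)$ for all $z$. Its \emph{parameter} is the function $F$ whose
value at $z$ corresponds to $M(z)$ by \eqref{GR}. We call $M$ \emph{attainable}
if there are $\ell_j\to\infty$ and $\beta_j\in\calB$ such that
$M(\cdot,\ell_j,\beta_j)\to M$ locally uniformly on $\bbC_+$.
\end{definition}

\begin{lemma}\label{lhol}
Assume Hypothesis \ref{h}. \\
$(i)$ The map $M\mapsto F$ is a bijection from the Weyl--Titchmarsh functions onto
$\Sch^{n_+\times n_-}$. \\
$(ii)$ The regular $M$-functions are locally uniformly bounded on $\bbC_+$, and
their limits as $\ell\to\infty$ are Weyl--Titchmarsh functions. \\
$(iii)$ Let $V_j$ correspond to $M(\cdot,\ell_j,\beta_j)$ and $F$ to $M$. If
$R_{\ell_j}(z,V_j)\to R(z,F(z))$ weakly for each $z\in\bbC_+$, then
$M(\cdot,\ell_j,\beta_j)\to M$ locally uniformly.
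\end{lemma}
\begin{proof}
Fix $z_0\in\bbC_+$ and put $g'=P_{\ell_0}\Phi(z_0)$, $g=P_{\ell_0}\Phi(\bar z_0)$.
Applying \eqref{affine} and \eqref{GR} column by column gives
\begin{equation*}
(g',R_\ell(z,F)g)=(g',G(z,0)g)+(g',\Phi(z))\,M\,(\Phi(\bar z),g).
\end{equation*}
The first term on the right and the two factors next to $M$ are entire in $z$,
and these factors are invertible near $z_0$. Thus $M$ is holomorphic if $F$ is.
Since $\|R_\ell(z,F)\|\leq2|z+i|^{-1}(1-|\zeta|)^{-1}$, the same formula yields
the bound in $(ii)$ and, with Vitali's theorem, $(iii)$. The rest of $(ii)$ holds
because the disks are closed and nested. Finally, if $M$ is holomorphic, then the
locally bounded function $R(z,F(z))$ has holomorphic matrix elements on $\Hfin$.
It is therefore holomorphic, and so is $F$ by \eqref{RW}.
\end{proof}

\section{Limits of Regular $M$-Functions}\label{s3}

Put
\begin{equation}\label{pq}
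p=m-n_-,\qquad q=m-n_+.
\end{equation}
We regard $V\in{\rm U}(m)$ as a block matrix from $\bbC^{n_-}\oplus\bbC^p$ to
$\bbC^{n_+}\oplus\bbC^q$ and write
\begin{equation}\label{star}
V\star Y=V_{1,1}+V_{1,2}Y(I_q-V_{2,2}Y)^{-1}V_{2,1},\qquad Y\in\Sch_0^{p\times q}.
\end{equation}
Equivalently, $c_1=(V\star Y)d_1$ is the result of eliminating $c_2$ and $d_2$
from
\begin{equation}\label{loop}
\begin{pmatrix}c_1\\c_2\end{pmatrix}=V\begin{pmatrix}d_1\\d_2\end{pmatrix},
\qquad d_2=Yc_2.
\end{equation}

We use three classical facts. A square rational function of class $\Sch$ is
called \emph{inner} if it is unitary on $\bbR$. Its (McMillan) \emph{degree} is
the number of zeros of its determinant in $\bbC_+$, counted with multiplicity.

(S1) \emph{Schur's step} (\cite{BC92}, \cite{DFK92}). Let $F\in\Sch^{r\times s}$,
$F_0=F(i)$, $D=(I-F_0^*F_0)^{1/2}$, and $D_*=(I-F_0F_0^*)^{1/2}$. Then
$F=F_0+D_*Z(I+F_0^*Z)^{-1}D$, where $Z$ is holomorphic, $Z(i)=0$, and the values
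of $Z$ are contractions from $\ran D$ to $\ran D_*$.

(S2) \emph{Unitary realization} (\cite{AG88}). An $r\times r$ function is rational
inner of degree at most $d$ if and only if it equals
$V_{1,1}+\zeta V_{1,2}(I_d-\zeta V_{2,2})^{-1}V_{2,1}$ for some
$V\in{\rm U}(r+d)$.

(S3) \emph{Carath\'eodory's theorem} (cf.\ \cite{DFK92}). Every function in
$\Sch^{r\times r}$ is a locally uniform limit of rational inner functions.

\begin{lemma}\label{lstar}
If $V\in{\rm U}(m)$ and $Y\in\Sch_0^{p\times q}$, then $F=V\star Y$ belongs to
$\Sch^{n_+\times n_-}$ and $\rank(I-F(z)^*F(z))\leq q$ on $\bbC_+$. Conversely,
every $F\in\Sch^{n_+\times n_-}$ with $\rank(I-F(i)^*F(i))\leq q$ has this form.
\end{lemma}
\begin{proof}
By \eqref{loop}, $d_1^*(I-F^*F)d_1=c_2^*(I_q-Y^*Y)c_2$, where $c_2$ depends
linearly on $d_1$. This proves the first part. For the converse we use (S1). The
operator
\begin{equation*}
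\begin{pmatrix}F_0&D_*\\D&-F_0^*\end{pmatrix}\colon
\bbC^{n_-}\oplus\ran D_*\to\bbC^{n_+}\oplus\ran D
\end{equation*}
is unitary between spaces of dimension $n_++\rank D\leq m$. Let $V$ be its direct
sum with the identity matrix of size $q-\rank D$, and let $Y=Z\oplus0$.
\end{proof}

The spaces $\calN_\ell(\pm i)$ have dimension $m$, but only $n_\pm$ of these
dimensions survive as $\ell\to\infty$. To keep track of the others, we fix
$E^\pm$ and, for finite $\ell\geq\ell_0$, choose
\begin{equation}\label{frames}
E_\ell^\pm=\big(E_{\ell,1}^\pm\;\;E_{\ell,2}^\pm\big),\qquad
E_{\ell,1}^\pm=P_\ell E^\pm\big((E^\pm)^*P_\ell E^\pm\big)^{-1/2}.
\end{equation}
Here $E_{\ell,2}^\pm$ is any isometry onto
$\calN_\ell(\pm i)\ominus P_\ell\calN(\pm i)$.

\begin{definition}\label{dE}
For $\ell_0\leq\ell<\infty$ and $z\in\bbC_+$, let
\begin{equation}\label{Yl}
Y_\ell(z)=\zeta\,(E_{\ell,2}^-)^*(I-\zeta C_\ell)^{-1}E_{\ell,2}^+.
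\end{equation}
The \emph{escape set} $\calE$ consists of the locally uniform limits of sequences
$Y_{\ell_j}$ with $\ell_j\to\infty$.
\end{definition}

By \eqref{Nz} and $(E_\ell^+)^*C_\ell=0$, $Y_\ell(z)$ is the lower right
$p\times q$ block of
\begin{equation}
\zeta\,(E_\ell^-,\Phi(z))_{(0,\ell]}\big((E_\ell^+,\Phi(z))_{(0,\ell]}\big)^{-1},
\end{equation}
which is the characteristic function of $T_\ell$ in the sense of Liv\v{s}ic
\cite{Li46}. So $Y_\ell$ can be computed from Gram matrices of solutions. A
different choice of $E^\pm_{\ell,2}$ multiplies $Y_\ell$ by constant unitary
factors, and Theorem \ref{tlim} below holds for every choice.

\begin{lemma}\label{lconv}
Assume Hypothesis \ref{h}. As $\ell\to\infty$, one has $C_\ell\to C$,
$C_\ell^*\to C^*$, and $(E_{\ell,2}^\pm)^*\to0$ strongly, and
$E_{\ell,1}^\pm\to E^\pm$ in norm. Moreover, $Y_\ell\in\Sch_0^{p\times q}$, so that
$\calE$ is a nonempty subset of $\Sch_0^{p\times q}$.
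\end{lemma}
\begin{proof}
By the definition of $T$, the projections $Q_\ell^\pm$ increase to $Q^\pm$. The
first two claims follow, because $C_\ell=CQ_\ell^-$. The convergence of
$E_{\ell,1}^\pm$ is clear from \eqref{frames}. For $g\in\calH$,
\begin{equation*}
|(E_{\ell,2}^\pm)^*g|^2=(g,(P_\ell-Q_\ell^\pm)g)-|(E_{\ell,1}^\pm)^*g|^2
\to(g,(I-Q^\pm)g)-|(E^\pm)^*g|^2=0.
\end{equation*}
Let $\xi\in\bbC^m$ and $u=(I-\zeta C_\ell)^{-1}E_\ell^+\xi$. Then
$u=\zeta C_\ell u+E_\ell^+\xi$ is an orthogonal sum, so
\begin{equation*}
\|C_\ell u\|^2+|(E_\ell^-)^*u|^2=\|u\|^2=|\zeta|^2\|C_\ell u\|^2+|\xi|^2.
\end{equation*}
Hence $|(E_\ell^-)^*u|\leq|\xi|$ and $\|Y_\ell(z)\|\leq|\zeta|$. Montel's theorem
completes the proof.
\end{proof}

\begin{theorem}\label{tlim}
Assume Hypothesis \ref{h}. A Weyl--Titchmarsh function is attainable if and only
if its parameter has the form
\begin{equation}\label{main}
F=V\star Y,\qquad V\in{\rm U}(m),\quad Y\in\calE.
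\end{equation}
\end{theorem}
\begin{proof}
Suppose that $\ell_j\to\infty$, $Y_{\ell_j}\to Y$, and $V_j\to V$ in ${\rm U}(m)$,
and put $F=V\star Y$. We claim that
\begin{equation}\label{weak}
R_{\ell_j}(z,V_j)\to R(z,F(z))\ \text{ weakly},\qquad z\in\bbC_+.
\end{equation}
We abbreviate the index $\ell_j$ by $j$. Fix $z$ and $g\in\calH$, and let
\begin{equation*}
W_j=W_j(V_j),\quad u_j=(I-\zeta W_j)^{-1}g,\quad d_j=(E_j^-)^*u_j,\quad c_j=V_jd_j.
\end{equation*}
These sequences are bounded. It therefore suffices to identify the limit along a
subsequence for which $u_j\to u$ weakly, $d_j\to(d_1',d_2')$, and
$c_j\to(c_1',c_2')$, the components being split as in \eqref{loop}. By Lemma
\ref{lconv}, $d_1'=(E^-)^*u$ and
\begin{equation}\label{Wu}
W_ju_j=C_ju_j+E_j^+c_j\to Cu+E^+c_1'\ \text{ weakly}.
\end{equation}
To find $d_2'$, rewrite $u_j=g+\zeta W_ju_j$ as
\begin{equation*}
u_j=(I-\zeta C_j)^{-1}\big(g+\zeta E_{j,1}^+c_{j,1}\big)
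+\zeta(I-\zeta C_j)^{-1}E_{j,2}^+c_{j,2}.
\end{equation*}
The first term on the right converges in norm, so its image under $(E_{j,2}^-)^*$
tends to zero. The image of the second term is $Y_{\ell_j}(z)c_{j,2}$. Hence
$d_2'=Y(z)c_2'$, and \eqref{loop} gives $c_1'=F(z)d_1'$. The limit in \eqref{Wu}
is therefore $Wu$ with $W=W(F(z))$. It follows that $u=(I-\zeta W)^{-1}g$ and that
$(W_j-P_j)u_j\to(W-I)u$ weakly. This proves \eqref{weak}.

Given $V$ and $Y$ as in \eqref{main}, choose $\ell_j$ with $Y_{\ell_j}\to Y$, and
use Lemma \ref{lpar}\,$(ii)$ to choose $\beta_j$ with $V_j=V$. By \eqref{weak} and
Lemma \ref{lhol}, the function with parameter $V\star Y$ is attainable.
Conversely, let $M(\cdot,\ell_j,\beta_j)\to M$. Along a subsequence, the
corresponding $V_j$ and $Y_{\ell_j}$ converge to some $V$ and $Y\in\calE$. By the
same argument, $M$ has parameter $V\star Y$.
\end{proof}

\begin{corollary}\label{crank}
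Assume Hypothesis \ref{h}. \\
$(i)$ Let $z_0\in\bbC_+$. A matrix $M_0\in\calD(z_0)$ is the value at $z_0$ of an
attainable function if and only if $\rank\Delta(z_0,M_0)\leq m-n_+$. \\
$(ii)$ Every Weyl--Titchmarsh function with constant unitary parameter is
attainable. \\
$(iii)$ All attainable functions have constant unitary parameter if and only if
$n_+=n_-\in\{0,m\}$.
\end{corollary}
\begin{proof}
$(i)$ Replacing $A$ and $B$ by $\Im(z_0)A$ and $B+\Re(z_0)A$, we may assume that
$z_0=i$. Since $(V\star Y)(i)=V_{1,1}$ and $\calE\neq\emptyset$, the possible
values of $F(i)$ are the blocks $V_{1,1}$ of unitary matrices. Now apply Lemmas
\ref{lstar} and \ref{lpar}\,$(i)$.

$(ii)$ Take $V=F\oplus I$ in \eqref{main}.

$(iii)$ If $n_\pm=m$, then $V\star Y=V$, and the case $n_\pm=0$ is trivial. If
$n_+\neq n_-$, no parameter is unitary. If $0<n_+=n_-<m$, then by $(i)$ some
attainable function has $F(i)=\diag(0,1,\dots,1)$.
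\end{proof}

The set of values at a single point thus depends only on the deficiency indices.
The set of functions depends on the system through $\calE$. We now compute it when
the resolvent is compact.

\begin{theorem}\label{tdisc}
Assume Hypothesis \ref{h} and suppose that $T$ has a self-adjoint extension in
$\calH$ with compact resolvent, so that $n_+=n_-=n$. \\
$(i)$ A Weyl--Titchmarsh function is attainable if and only if its parameter is a
rational inner $n\times n$ function of degree at most $m-n$. \\
$(ii)$ For every self-adjoint extension $\wti T$ of $T$ in $\calH$ there are
$V_\ell\in{\rm U}(m)$, that is, self-adjoint boundary conditions at $\ell$, such
that $\|R_\ell(i,V_\ell)-(\wti T-i)^{-1}\|\to0$ as $\ell\to\infty$.
\end{theorem}
\begin{proof}
For the extension with compact resolvent, $W-I=2iR(i,F)$ is compact. Since $W-C$
has finite rank, $C-I$ is compact. We have
$Q_\ell^-C^*E_{\ell,2}^+=C_\ell^*E_{\ell,2}^+=0$, and the columns of
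$E_{\ell,2}^+$ tend to zero weakly. Consequently,
\begin{equation}\label{small}
\|Q_\ell^-E_{\ell,2}^+\|=\|Q_\ell^-(I-C^*)E_{\ell,2}^+\|\to0.
\end{equation}
Also $(E_{\ell,1}^-)^*E_{\ell,2}^+\to0$ by Lemma \ref{lconv}. Apply
\begin{equation*}
P_\ell=Q_\ell^-+E_{\ell,1}^-(E_{\ell,1}^-)^*+E_{\ell,2}^-(E_{\ell,2}^-)^*
\end{equation*}
to $E_{\ell,2}^+$. This gives $\|E_{\ell,2}^+-E_{\ell,2}^-Z_\ell\|\to0$ for the
square matrices $Z_\ell=(E_{\ell,2}^-)^*E_{\ell,2}^+$, and hence
$Z_\ell^*Z_\ell\to I_{m-n}$. We are free to multiply $E_{\ell,2}^-$ on the right by
the unitary polar factor of $Z_\ell$. After doing so,
\begin{equation}\label{same}
\|E_{\ell,2}^+-E_{\ell,2}^-\|\to0.
\end{equation}
By \eqref{small}, $\|C_\ell E_{\ell,2}^+\|\to0$. Thus
$Y_\ell(z)\to\zeta I_{m-n}$, that is, $\calE=\{\zeta I_{m-n}\}$. Part $(i)$ now
follows from Theorem \ref{tlim} and (S2).

For $(ii)$, let $F$ be the unitary matrix belonging to $\wti T$, and take
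$V_\ell=F\oplus I_{m-n}$. Then
\begin{equation*}
W_\ell(V_\ell)-P_\ell=(C-I)Q_\ell^-+(E_{\ell,1}^+F-E_{\ell,1}^-)(E_{\ell,1}^-)^*
+(E_{\ell,2}^+-E_{\ell,2}^-)(E_{\ell,2}^-)^*.
\end{equation*}
By the compactness of $C-I$, Lemma \ref{lconv}, and \eqref{same}, this converges
in norm to $(C-I)Q^-+(E^+F-E^-)(E^-)^*=W(F)-I$.
\end{proof}

\begin{remark}
$(i)$ For $F=V\star(\zeta I_{m-n})$, the operator $(I-\zeta W(F(z)))^{-1}$ is the
compression to $\calH$ of $(I-\zeta\wti W)^{-1}$, where
$\wti W=(C\oplus0)+(E^+\oplus I)V(E^-\oplus I)^*$ is unitary in
$\calH\oplus\bbC^{m-n}$. So the limits in Theorem \ref{tdisc} are the compressed
resolvents of the self-adjoint extensions of $T$ in $\calH\oplus\bbC^{m-n}$.

$(ii)$ For an example with $m=2$ and $n=1$, take the direct sum of a scalar limit
circle Jacobi matrix and the Jacobi matrix with off-diagonal entries $1$ and
diagonal entries $k$. The attainable parameters are $e^{i\theta}$ and
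$e^{i\theta}(z-\lambda)/(z-\bar\lambda)$, where $\theta\in\bbR$ and
$\lambda\in\bbC_+$.
\end{remark}

\section{Jacobi Matrices with the Largest Possible Set of Limits}\label{s4}

Consider the Jacobi equation
\begin{equation}\label{jac}
a(k)u(k+1)+a(k-1)u(k-1)+b(k)u(k)=zu(k),\qquad k\geq1,
\end{equation}
with $m\times m$ matrices $a(k)>0$ and $b(k)=b(k)^*$. The substitution $y_1=u$,
$y_2=a^-(u-u^-)$ turns it into \eqref{HS} with
\begin{equation*}
\rho=I_m,\qquad A=\begin{pmatrix}I_m&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}-a-a^--b&I_m\\I_m&-(a^-)^{-1}\end{pmatrix}.
\end{equation*}
Hypothesis \ref{h} holds on $(0,\infty)$ with $\ell_0=2$, and
\begin{equation}\label{jflux}
[y,y](k)=u(k)^*a(k)u(k+1)-u(k+1)^*a(k)u(k).
\end{equation}
We take $\alpha=\beta_0=(I_m\;\,0)$, which gives the Dirichlet conditions $u(0)=0$
and $u(\ell)=0$. Then $T$ is the closed minimal Jacobi operator. Up to a fixed
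affine map, $M(z,\ell,\beta_0)$ is the upper left block of the resolvent of its
finite section on $[1,\ell-1]$.

We begin with an approximation lemma. On a space $\bbC^r$ with a form
$\hh(x)=x^*\calJ x$, where $\calJ=\calJ^*=\calJ^{-1}$, consider the factors
\begin{equation}
\tau(z,H)=I-izH\calJ,\qquad H\geq0,\quad H\calJ H=0.
\end{equation}
They satisfy $\tau(z,H)^{-1}=\tau(-z,H)$ and
\begin{equation}\label{tau}
\tau(\lambda,H)^*\calJ\tau(z,H)=\calJ-i(z-\bar\lambda)\calJ H\calJ.
\end{equation}
A finite product of factors $\tau(z,vv^*)$ with neutral vectors $v$ will be called
an \emph{elementary product}.

Let $p,q\geq1$, and equip $\calX_2=\bbC^q\oplus\bbC^p$ with
$\calJ=\diag(I_q,-I_p)$. Its $q$-dimensional nonnegative subspaces are the graphs
$\gr(Z)=\{(c,Zc)\,|\,c\in\bbC^q\}$ of contractions $Z$. For $z\in\bbC_+$, an
elementary product $\Pi(z)$ does not decrease $\hh$. Hence
\begin{equation*}
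\Pi(z)\gr(Z)=\gr(\Pi(z)\langle Z\rangle)
\end{equation*}
for a contraction $\Pi(z)\langle Z\rangle$ that depends continuously on $(z,Z)$.

The neutral vectors span $\calX_2$. Fix an elementary product $\Pi_0$ whose vectors
$v$ span $\calX_2$. For nonreal $z$ there is a $\kappa(z)>0$ such that
\begin{equation}\label{kappa}
\frac{\hh(\Pi_0(z)x)-\hh(x)}{2\Im(z)}\geq\kappa(z)|x|^2,\qquad x\in\calX_2.
\end{equation}
Indeed, by \eqref{tau} the left-hand side is a sum of terms $|v^*\calJ x'|^2$,
where $x'$ is the image of $x$ under the preceding factors. If all terms vanish,
then $x'=x$ at each step, so $x=0$.

Let $\Omega=\{z\in\bbC\,|\,|z-i|\leq1/2\}$. The extraction of factors in the next
proof is an elementary instance of Potapov's method \cite{Po60}.

\begin{lemma}\label{lapp}
Let $p,q\geq1$, $Y\in\Sch^{p\times q}$, and $\varepsilon>0$. Then there is an
elementary product $\Pi$ such that
$\|\Pi(z)\langle Z\rangle-Y(z)\|\leq\varepsilon$ for all $z\in\Omega$ and all
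contractions $Z$.
\end{lemma}
\begin{proof}
First let $p\geq q$. After adding zero columns to $Y$ and using (S3), we may assume
that $Y$ consists of the first $q$ columns of a rational inner function. By (S2),
\begin{equation*}
I_q-Y(\lambda)^*Y(z)=\big(1-\overline{\zeta(\lambda)}\zeta(z)\big)g(\lambda)^*g(z)
=\frac{-2i(z-\bar\lambda)}{(\bar\lambda-i)(z+i)}\,g(\lambda)^*g(z),
\end{equation*}
where $g$ consists of the first $q$ columns of $(I-\zeta V_{2,2})^{-1}V_{2,1}$.
Choose a scalar polynomial $\chi$ without zeros in $\bbC_+$ such that
$\mathsf P=\chi\binom{I_q}{Y}$ and $\mathsf Q=\sqrt2\,\chi g/(z+i)$ are
polynomials. Then
\begin{equation}\label{PQ}
\mathsf P(\lambda)^*\calJ\mathsf P(z)
=-i(z-\bar\lambda)\mathsf Q(\lambda)^*\mathsf Q(z),\qquad \lambda,z\in\bbC.
\end{equation}

Suppose that $\mathsf Q\neq0$ has degree $\nu$, and denote coefficients by
subscripts. Choose $\xi$ such that $e=\mathsf Q_\nu\xi$ is a unit vector, and put
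$v=\mathsf P_{\nu+1}\xi$. Comparing coefficients of $\bar\lambda^{\nu+1}$ in
\eqref{PQ} gives
\begin{equation*}
v^*\calJ\mathsf P(z)=ie^*\mathsf Q(z).
\end{equation*}
The coefficient of $z^{\nu+1}$ in this identity shows that $v$ is neutral. By
\eqref{tau}, the pair $\tau(-z,vv^*)\mathsf P(z)$, $(I-ee^*)\mathsf Q(z)$ again
satisfies \eqref{PQ}. This step lowers by one the dimension of the space spanned
by the columns of the coefficients of $\mathsf Q$. After finitely many steps we
obtain $\mathsf P=\Pi'\mathsf P'$, where $\Pi'$ is an elementary product and
$\mathsf P'(\lambda)^*\calJ\mathsf P'(z)=0$ for all $\lambda,z$.

The ranges of all the matrices $\mathsf P'(z)$ thus lie in one neutral subspace,
whose dimension is at most $q$. Since $\mathsf P'(z)$ has rank $q$ on $\bbC_+$, this
subspace is $\gr(Y_0)$ for a constant isometry $Y_0$, and
\begin{equation}\label{exact}
Y(z)=\Pi'(z)\langle Y_0\rangle,\qquad z\in\bbC_+.
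\end{equation}
Put $N=\binom{I_q}{Y_0}$. As $N^*\calJ N=0$, the factor $\tau(z,tNN^*)$, $t>0$, is
an elementary product. Moreover,
\begin{equation*}
\tau(z,tNN^*)\begin{pmatrix}I_q\\Z\end{pmatrix}
=\begin{pmatrix}I_q\\Z\end{pmatrix}-izt\,N(I_q-Y_0^*Z).
\end{equation*}
Hence $\tau(z,tNN^*)\langle Z\rangle\to Y_0$ as $t\to\infty$, uniformly for
$z\in\Omega$ and $\|Z\|\leq\theta$, whenever $\theta<1$. By \eqref{kappa} and
compactness, there is a $\theta<1$ with $\|\Pi_0(z)\langle Z\rangle\|\leq\theta$ for
all $z\in\Omega$ and all contractions $Z$. By \eqref{exact} and uniform continuity,
$\Pi=\Pi'\,\tau(\cdot,tNN^*)\,\Pi_0$ has the required property for large $t$.

Now let $p<q$. Apply the first case to the form $-\hh$, with the summands of
$\calX_2$ interchanged, and to the function $Y(-\bar z)^*\in\Sch^{q\times p}$. This
gives a product $\wti\Pi$ of factors $I+izvv^*\calJ$, so that $\Pi(z)=\wti\Pi(-z)$ is
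an elementary product for $\hh$. By \eqref{tau}, $\Pi(\bar z)^*\calJ\Pi(z)=\calJ$.
The $\calJ$-orthogonal complement of $\gr(Z)$ is $\{(Z^*c,c)\,|\,c\in\bbC^p\}$.
Therefore $\Pi(z)\langle Z\rangle=\big(\wti\Pi(-\bar z)\langle Z^*\rangle\big)^*$.
Since $\Omega$ is invariant under $z\mapsto-\bar z$, the claim follows.
\end{proof}

\begin{theorem}\label{tuniv}
Let $m\in\bbN$ and $0\leq n_+,n_-\leq m-1$. There is a Jacobi equation \eqref{jac}
with deficiency indices $(n_+,n_-)$ for which the following properties of a
Weyl--Titchmarsh function $M$ are equivalent: \\
$(i)$ $M$ is attainable. \\
$(ii)$ $\rank\Delta(i,M(i))\leq m-n_+$. \\
$(iii)$ A subsequence of the Dirichlet $M$-functions $M(\cdot,\ell,\beta_0)$
converges to $M$ locally uniformly on $\bbC_+$. \\
If $n_++n_-\leq m$, every Weyl--Titchmarsh function of this equation has these
properties.
\end{theorem}
\begin{proof}
The implications $(iii)\Rightarrow(i)\Rightarrow(ii)$ hold for every equation, by
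Corollary \ref{crank}. The last assertion follows from the equivalence, since
$\rank\Delta\leq n_-$ by Lemma \ref{lpar}. It remains to construct an equation for
which $(ii)$ implies $(iii)$.

\emph{Step 1. A degenerate model.} Define $p,q\geq1$ by \eqref{pq}. Let
$\calX_1=\bbC^{n_+}\oplus\bbC^{n_-}$ and $\calX=\calX_1\oplus\calX_2=\bbC^{2m}$, with
\begin{equation*}
\hh(x)=|s_+|^2-|s_-|^2+|c_+|^2-|c_-|^2,\qquad x=(s_+,s_-,c_+,c_-).
\end{equation*}
The $m$-dimensional neutral subspaces of $\calX$ are
\begin{equation*}
\Lambda(V)=\bigg\{x\,\bigg|\,\begin{pmatrix}s_+\\c_+\end{pmatrix}
=V\begin{pmatrix}s_-\\c_-\end{pmatrix}\bigg\},\qquad V\in{\rm U}(m).
\end{equation*}
Choose a sequence $(V_j,Y^{(j)})$, $j\geq1$, that has every point of the compact
metrizable space ${\rm U}(m)\times\Sch_0^{p\times q}$ as a subsequential limit. Let
$\Pi_j$ be given by Lemma \ref{lapp} for $Y^{(j)}$ and $\varepsilon=1/j$. Define
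$H_k=v_kv_k^*$, $k\geq1$, with neutral $v_k\in\calX_2$, in consecutive blocks. The
$j$th block lists the factors of $\Pi_j\Pi_0$ from right to left and ends with one
additional index $k_j$, at which $H_{k_j}=0$. Put $k_0=0$ and
\begin{equation*}
\calT(z,k)=\tau(z,H_k)\cdots\tau(z,H_1).
\end{equation*}
This matrix is the identity on $\calX_1$ and leaves $\calX_2$ invariant.

For nonreal $z$, the sequence $\hh(\calT(z,k)x)/\Im(z)$ is nondecreasing in $k$, and
its increments are nonnegative quadratic forms in $x$. So the $x\in\calX_2$ for
which it is bounded form a subspace $\calL(z)$. For $x\in\calL(z)$, \eqref{kappa}
gives $\sum_j|\calT(z,k_j)x|^2<\infty$. Hence
\begin{equation}\label{decay}
\lim_{j\to\infty}\calT(z,k_j)x=0,\qquad \lim_{k\to\infty}\hh(\calT(z,k)x)=0,
\qquad x\in\calL(z).
\end{equation}
Let $z\in\bbC_+$. By \eqref{kappa} and \eqref{decay}, $\hh$ is negative definite on
$\calL(z)$, so $\dim\calL(z)\leq p$. On the other hand, the subspaces
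$\calT(z,k)^{-1}(0\oplus\bbC^p)$ of $\calX_2$ have a limit point in the
Grassmannian. By monotonicity, its elements satisfy $\hh(\calT(z,k)x)\leq0$ for all
$k$. Thus $\dim\calL(z)=p$ and $\calX_2=\gr(0)\dotplus\calL(z)$. In the same way,
$\dim\calL(-i)=q$.

Consequently, for $x\in\calX$ the sequence $\hh(\calT(z,k)x)$ is bounded precisely
when $x\in\calX_1\oplus\calL(z)$, and then
\begin{equation}\label{mflux}
\lim_{k\to\infty}\hh(\calT(z,k)x)=|s_+|^2-|s_-|^2.
\end{equation}
For $z=\pm i$, the space $\calX_1\oplus\calL(z)$ has dimension $m+n_\pm$.

\emph{Step 2. Limits in the model.} For a contractive $n_+\times n_-$ matrix $F$,
let
\begin{equation*}
\calU(z,F)=\{(Fs,s)\,|\,s\in\bbC^{n_-}\}\oplus\calL(z),\qquad z\in\bbC_+.
\end{equation*}
This space has dimension $m$. Suppose that $(V_j,Y^{(j)})\to(V,Y)$ along a
subsequence. We claim that, along this subsequence,
\begin{equation}\label{grass}
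\calT(z,k_j)^{-1}\Lambda(V_j)\to\calU(z,(V\star Y)(z)),\qquad z\in\Omega.
\end{equation}
Since the dimensions agree, it suffices to show that every subsequential limit $x$
of vectors $x^j\in\calT(z,k_j)^{-1}\Lambda(V_j)$ lies in the space on the right.
Write $x^j=(s_+^j,s_-^j)+\xi^j+\eta^j$ with $\xi^j\in\gr(0)$ and
$\eta^j\in\calL(z)$, and denote the limits by $s_\pm$, $\xi$, $\eta$. By
\eqref{decay}, $\calT(z,k_j)\eta^j\to0$. By the choice of $\Pi_j$, we have
$\calT(z,k_j)\xi^j=(c^j,Z_jc^j)$ with $Z_j\to Y(z)$. Therefore
\begin{equation*}
\begin{pmatrix}s_+^j\\c^j\end{pmatrix}
=V_j\begin{pmatrix}s_-^j\\Z_jc^j\end{pmatrix}+o(1).
\end{equation*}
As $\|Y(z)\|<1$, the second row shows that $c^j$ converges. The first row then
gives $s_+=(V\star Y)(z)s_-$. For $k\leq k_j$ one has
$\hh(\calT(z,k)\xi^j)\leq|c^j|^2$. So $\hh(\calT(z,k)\xi)$ is bounded in $k$, and
$\xi\in\calL(z)\cap\gr(0)=\{0\}$. This proves \eqref{grass}.

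\emph{Step 3. Removing the degeneracy.} Choose a nondecreasing sequence
$\mu_k\geq k$ such that $\|\calT(z,l)^{\pm1}\|\leq\mu_k$ for $|z|\leq k$ and
$l\leq k$. We select $2m\times m$ matrices $w_k$, $k\geq0$, of rank $m$ and with
neutral range, such that
\begin{align}
&\|w_kw_k^*-H_k\|\leq2^{-k}\mu_k^{-5},\qquad k\geq1,\label{w1}\\
&\ran w_{k_j}=\Lambda(V_j),\qquad j\geq1,\label{w2}\\
&\ran w_k\cap\ran w_{k+1}=\{0\},\qquad k\geq0.\label{w3}
\end{align}
To do so, note that each $v_k$ lies in some $\Lambda(V)$, and that at $k=k_j$ we may
take $V=V_j$. There are matrices with range $\Lambda(V)$ arbitrarily close to
$(v_k\;0\;\cdots\;0)$. This gives \eqref{w2}, and \eqref{w1} with strict
inequality. Multiplying the components $s_+,c_+$ by $e^{i\theta}$ turns
$\Lambda(V)$ into $\Lambda(e^{i\theta}V)$. This meets a given $\Lambda(V')$
trivially for all but finitely many $e^{i\theta}$. No two of the $k_j$ are
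adjacent, so small rotations at the remaining indices, performed successively,
yield \eqref{w3}.

Let $\wti H_k=w_kw_k^*$ and
$\wti\calT(z,k)=\tau(z,\wti H_k)\cdots\tau(z,\wti H_1)$. The matrices
$\Xi_k(z)=\calT(z,k)^{-1}\wti\calT(z,k)$ are invertible and satisfy
$\Xi_k=(I+D_k)\Xi_{k-1}$, where
\begin{equation*}
D_k(z)=-iz\,\calT(z,k)^{-1}(\wti H_k-H_k)\calJ\,\calT(z,k-1).
\end{equation*}
By \eqref{w1}, $\|D_k(z)\|\leq2^{-k}\mu_k^{-2}$ for $|z|\leq k$. Hence $\Xi_k$
converges locally uniformly to an entire function $\Xi$ with invertible values,
and $\|\Xi_k(z)-\Xi(z)\|=O(2^{-k}\mu_k^{-2})$ for each $z$. The vectors
$\wti\calT(z,k)x$ and $\calT(z,k)\Xi(z)x$ are thus $O(\mu_k)$, and their difference
is $O(2^{-k}\mu_k^{-1})$. It follows that
\begin{equation}\label{compare}
\lim_{k\to\infty}\big(\hh(\wti\calT(z,k)x)-\hh(\calT(z,k)\Xi(z)x)\big)=0,
\qquad x\in\calX.
\end{equation}

\emph{Step 4. The Jacobi equation.} The space $\ran w_k$ is its own
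$\calJ$-orthogonal complement, so $w_k^*\calJ w_{k+1}$ is invertible by \eqref{w3}.
Multiplying $w_1,w_2,\dots$ successively by unitary matrices on the right changes
neither $\wti H_k$ nor $\ran w_k$. By polar decomposition we can therefore arrange
that
\begin{equation*}
a(k)=(i\,w_k^*\calJ w_{k+1})^{-1}>0,\qquad k\geq0.
\end{equation*}
Then $w_k^*\calJ\big(w_{k+1}a(k)+w_{k-1}a(k-1)\big)=-iI_m+iI_m=0$. Hence there is a
matrix $b(k)$ with
\begin{equation}\label{bdef}
w_{k+1}a(k)=-w_kb(k)-w_{k-1}a(k-1),\qquad k\geq1.
\end{equation}
The left-hand side has neutral range, which gives $ib(k)^*-ib(k)=0$.

Let $x(k)=\wti\calT(z,k)x$ and $u(k)=w_k^*\calJ x(k)$. Since
$x(k)-x(k-1)\in\ran w_k$, we also have $u(k)=w_k^*\calJ x(k-1)$ for $k\geq1$. Thus
\begin{align}
x(k)-x(k-1)&=-iz\,w_ku(k),\label{rec}\\
x(k)&=-iw_ka(k)u(k+1)+iw_{k+1}a(k)u(k).\label{xu}
\end{align}
To check \eqref{xu}, apply $w_k^*\calJ$ and $w_{k+1}^*\calJ$ to both sides.
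Inserting \eqref{xu} and \eqref{bdef} into \eqref{rec} yields \eqref{jac}. The map
$x\mapsto(u(0),u(1))$ is a linear bijection independent of $z$, so we may identify
$\calX$ with the space of solutions of \eqref{jac}. By \eqref{jflux}, \eqref{xu},
and \eqref{w2},
\begin{equation}\label{dict}
\hh(x(k))=-i[y,y](k),\qquad u(k_j)=0\iff x(k_j)\in\Lambda(V_j).
\end{equation}
For nonreal $z$, a solution lies in $\calH$ exactly when $[y,y](k)$ is bounded. By
\eqref{compare}, this happens exactly when $\Xi(z)x\in\calX_1\oplus\calL(z)$. By Step
1 and the count following Lemma \ref{lpar}, the deficiency indices of \eqref{jac}
are $(n_+,n_-)$.

\emph{Step 5. Conclusion.} Let $M$ satisfy $(ii)$. Let $X(z)\eta\in\calX$ correspond
to the solution $U(z,M(z))\eta$, and let $s_\pm(z)\eta$ be the
$\calX_1$-components of $\Xi(z)X(z)\eta$. The matrices $X$ and $s_\pm$ are
holomorphic on $\bbC_+$. The range of $\Xi(z)X(z)$ is an $m$-dimensional subspace of
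$\calX_1\oplus\calL(z)$. By \eqref{flux}, \eqref{mflux}, \eqref{compare}, and
\eqref{dict},
\begin{equation}\label{ss}
s_-(z)^*s_-(z)-s_+(z)^*s_+(z)=2\Im(z)\Delta(z,M(z))\geq0.
\end{equation}
The projection of this subspace to $\calX_1$ is therefore nonpositive, and its
dimension is at least $m-p=n_-$. It follows that $s_-(z)$ has rank $n_-$, that
$s_+(z)=\wti F(z)s_-(z)$ for a contraction $\wti F(z)$, and that
\begin{equation*}
\ran(\Xi(z)X(z))=\calU(z,\wti F(z)).
\end{equation*}
Since $s_-$ locally has a holomorphic right inverse,
$\wti F\in\Sch^{n_+\times n_-}$. By \eqref{ss} and $(ii)$,
$\rank(I-\wti F(i)^*\wti F(i))\leq q$. Lemma \ref{lstar} gives $\wti F=V\star Y$ with
$V\in{\rm U}(m)$ and $Y\in\Sch_0^{p\times q}$.

Choose a subsequence with $(V_j,Y^{(j)})\to(V,Y)$. By \eqref{dict}, the solutions
with $u(k_j)=0$ form the subspace $\Xi_{k_j}(z)^{-1}\calT(z,k_j)^{-1}\Lambda(V_j)$.
By \eqref{grass}, it converges to $\ran X(z)$ for $z\in\Omega$. In the basis
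$\Psi(z)$, these two subspaces are the graphs of $M(z,k_j,\beta_0)$ and $M(z)$.
Hence $M(z,k_j,\beta_0)\to M(z)$ on $\Omega$. Lemma \ref{lhol}\,$(ii)$ and Vitali's
theorem now give $(iii)$.
\end{proof}

\begin{remark}
The mere existence of Jacobi matrices with these deficiency indices is Dyukarev's
theorem \cite{Dy06}, \cite{Dy10}, which was not used above. The only other pair
that occurs for Jacobi matrices is $(m,m)$ (see \cite{Dy06}). For that pair, $(i)$
and $(ii)$ are equivalent for every system, by Corollary \ref{crank} and the maximum
principle.
\end{remark}

\section{Green's Matrices and Their Regular Approximations \\ on the Whole Line and on
Half-Lines}\label{s5}

We now consider the nonhomogeneous system
\begin{equation}\label{nonh}
\calS_\rho y=(zA+B)y+Af
\end{equation}
on $\bbZ$, without any assumption on the type of the endpoints $\pm\infty$.

The left half-line reduces to the right one by reflection. Let
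$\sigma=\big(\begin{smallmatrix}0&I_m\\I_m&0\end{smallmatrix}\big)$. The substitution
$y'(k)=\sigma y(1-k)$ turns \eqref{HS} into the system with coefficients $\rho(-k)$,
$\sigma A(1-k)\sigma$, and $\sigma B(1-k)\sigma$, which again satisfies Hypothesis
\ref{h}. One has $\hatt{y'}(k)=\sigma\hatt y(-k)$. If $\alpha$ is replaced by
$\alpha\sigma$, then $\Theta$ and $-\Phi$ are carried into the new fundamental system.
We call $M_-$ a Weyl--Titchmarsh function at $-\infty$ if $-M_-$ is one for the
reflected system, and we transfer all notions of Sections \ref{s2} and \ref{s3} in
this way. The regular $M$-functions on the left are then given by \eqref{regM} with
$\ell\leq-\ell_0$.

In this section a subscript $\pm$ on $M$, $F$, $\Delta$, $\calE$, or $T$ refers to
the endpoint $\pm\infty$. The deficiency indices are written $n_\pm(\infty)$ and
$n_\pm(-\infty)$.

Given Weyl--Titchmarsh functions $M_\pm$, put $M_\pm(\bar z)=M_\pm(z)^*$ and
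\begin{equation}
U_\pm(z)=U(z,M_\pm(z)),\qquad \omega(z)=(M_-(z)-M_+(z))^{-1}.
\end{equation}
The inverse exists because $\pm\Im(M_\pm(z))>0$ on $\bbC_+$. Following \cite{CG04},
define
\begin{equation}\label{K}
K(z,k,l)=\begin{cases}U_+(z,k)\,\omega(z)\,U_-(\bar z,l)^*,&k>l,\\
U_-(z,k)\,\omega(z)\,U_+(\bar z,l)^*,&k<l.\end{cases}
\end{equation}
For $k=l$, the upper $m$ rows are taken from the first expression and the lower $m$
rows from the second. The next theorem identifies the problem solved by this
kernel. For differential systems, see \cite{AMM13} and \cite{Mo14}.

\begin{theorem}\label{tgreen}
Assume Hypothesis \ref{h}. Let $M_\pm$ be Weyl--Titchmarsh functions at $\pm\infty$
with parameters $F_\pm$, and let $z\in\bbC_+$. \\
$(i)$ For $f\in\ell_A^2(\bbZ)$, the series
\begin{equation}
y(k)=(\calK(z)f)(k)=\sum_{l\in\bbZ}K(z,k,l)A(l)f(l)
\end{equation}
converges, and $\|y\|\leq\|f\|/\Im(z)$. The sequence $y$ is the unique
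$\ell_A^2(\bbZ)$-solution of \eqref{nonh} with
\begin{equation}\label{bc}
\lim_{k\to\pm\infty}[U_\pm(\bar z),y](k)=0.
\end{equation}
The condition at $\pm\infty$ can be omitted without loss of uniqueness if and only if
$n_+(\pm\infty)=0$. \\
$(ii)$ The operator $\Im(\calK(z))-\Im(z)\calK(z)^*\calK(z)$ is nonnegative and has
rank
\begin{equation}\label{defect}
\rank(I-F_+(z)^*F_+(z))+\rank(I-F_-(z)^*F_-(z)).
\end{equation}
$(iii)$ $\calK(\cdot)$ is the resolvent of a self-adjoint relation in
$\ell_A^2(\bbZ)$ if and only if $F_+$ and $F_-$ are constant and unitary.
\end{theorem}
\begin{proof}
By Lemma \ref{lpar}, the columns of $U_\pm(z)$ and $U_\pm(\bar z)$ are square summable
near $\pm\infty$. Hence the series converges, and by \eqref{K},
\begin{equation}\label{yhat}
\hatt y(k)=\hatt U_+(z,k)\,\omega\,(U_-(\bar z),f)_{(-\infty,k]}
+\hatt U_-(z,k)\,\omega\,(U_+(\bar z),f)_{(k,\infty)}.
\end{equation}
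Since $M_+\omega M_-=M_-\omega M_+$, one has
\begin{equation*}
\begin{pmatrix}I_m\\M_+\end{pmatrix}\omega\,(I_m\;\,M_-)
-\begin{pmatrix}I_m\\M_-\end{pmatrix}\omega\,(I_m\;\,M_+)=J.
\end{equation*}
So $y$ solves \eqref{nonh}, by \eqref{voc}. By \eqref{wr},
\begin{equation}\label{wr2}
[U_\pm(\bar z),U_\pm(z)]=0,\qquad [U_\pm(\bar z),U_\mp(z)]=\mp\omega^{-1}.
\end{equation}
It follows that $[U_+(\bar z),y](k)=-(U_+(\bar z),f)_{(k,\infty)}$ and
$[U_-(\bar z),y](k)=(U_-(\bar z),f)_{(-\infty,k]}$, which proves \eqref{bc}.

Every solution of \eqref{HS} has the form $U_+(z)\xi_++U_-(z)\xi_-$. By \eqref{wr2},
the condition at $\pm\infty$ means $\xi_\mp=0$. This proves uniqueness. If the
condition at $\pm\infty$ is omitted, we are left with those solutions $U_\mp(z)\xi$
that are square summable near $\pm\infty$. They form a space of dimension
$n_+(\pm\infty)$, by the count following Lemma \ref{lpar}.

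Let $f$ have finite support. Then $y=U_\pm(z)\eta_\pm$ near $\pm\infty$, where
$\eta_\pm=\omega(U_\mp(\bar z),f)$. By definiteness, $f\mapsto(\eta_+,\eta_-)$ is onto
$\bbC^{2m}$. Green's identity and \eqref{flux} give
\begin{equation}\label{energy}
\frac{\Im(f,y)}{\Im(z)}-\|y\|^2=\eta_+^*\Delta_+(z,M_+(z))\eta_+
+\eta_-^*\Delta_-(z,M_-(z))\eta_-\geq0.
\end{equation}
Thus $\|y\|\leq\|f\|/\Im(z)$, and this extends to all $f$ by truncation and Fatou's
lemma. This completes the proof of $(i)$. Part $(ii)$ follows from \eqref{energy} and
Lemma \ref{lpar}\,$(i)$.

For finitely supported $f$, formula \eqref{yhat} and the equality in \eqref{energy}
also hold with $\bar z$ in place of $z$. By \eqref{green} and \eqref{wr2},
$\calK(\bar z)f=\calK(z)^*f$. Put $\calK=\calK(i)$ and $\calW=I+2i\calK$. Then
\begin{equation*}
I-\calW^*\calW=4(\Im(\calK)-\calK^*\calK),\qquad
I-\calW\calW^*=4(\Im(\calK)-\calK\calK^*).
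\end{equation*}
By \eqref{energy} at $\pm i$ and Lemma \ref{lpar}, $\calW$ is unitary if and only if
$F_+(i)$ and $F_-(i)$ are unitary. By the maximum principle, $F_\pm$ are then constant.
This proves necessity in $(iii)$.

Conversely, let $F_\pm$ be constant and unitary. Then $\calW$ is unitary, so
$\calK(i)=(\wti T-i)^{-1}$ for a self-adjoint relation $\wti T$. By \eqref{tail} and
\eqref{GR}, each column of $U_+(z)$ agrees near $\infty$ with a solution of \eqref{bvp}
for $F=F_+$. Hence \eqref{bform} gives $[U_+(i),U_+(z)](\infty)=0$, and the same holds
for $U_-$ at $-\infty$. For $y=\calK(z)f$ and $w=\calK(i)g$ with finitely supported
$f,g$, Green's identity therefore gives $(w,zy+f)=(iw+g,y)$. By continuity this holds
for all $f,g$. Thus $(y,zy+f)\in\wti T^*=\wti T$, that is, $\calK(z)=(\wti T-z)^{-1}$.
\end{proof}

\begin{remark}
In \cite{CG04} the limit point case is defined by the requirement that the limiting
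disk be a single point. By Lemma \ref{lpar}, this only says that $n_+n_-=0$ (cf.\
\cite{SB10}). If $n_-=0<n_+$, the boundary condition at that endpoint cannot be omitted
for $z\in\bbC_+$. The last assertion of \cite[Theorem 3.4]{CG04} should therefore be read
with the definition $n_+=n_-=0$.
\end{remark}

Let $\ell_-\leq-\ell_0$, $\ell_+\geq\ell_0$, and $\beta_\pm\in\calB$. Consider the regular
self-adjoint problem on $(\ell_-,\ell_+]$ with boundary conditions
$\wti\beta_\pm(\ell_\pm)\hatt y(\ell_\pm)=0$. By \eqref{yhat}, its Green's matrix is
\eqref{K} with $M_\pm(z)$ replaced by $M(z,\ell_\pm,\beta_\pm)$. A \emph{limiting Green's
matrix} is the pointwise limit, for $z\in\bbC_+$ and $k,l\in\bbZ$, of a sequence of such
kernels with $\ell_\pm\to\pm\infty$. We can now state the principal result for the whole
line.

\begin{theorem}\label{tmain}
Assume Hypothesis \ref{h}. \\
$(i)$ Every sequence of regular Green's matrices with $\ell_\pm\to\pm\infty$ has a
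convergent subsequence. The limiting Green's matrices are precisely the kernels \eqref{K}
whose parameters have the form
\begin{equation}\label{both}
F_\pm=V_\pm\star Y_\pm,\qquad V_\pm\in{\rm U}(m),\quad Y_\pm\in\calE_\pm.
\end{equation}
For these kernels, the two terms in \eqref{defect} are at most $m-n_+(\infty)$ and
$m-n_+(-\infty)$, respectively. \\
$(ii)$ If $T_\pm$ has a self-adjoint extension with compact resolvent, then the condition
on $F_\pm$ in \eqref{both} holds if and only if $F_\pm$ is rational inner of degree at
most $m-n_+(\pm\infty)$. \\
$(iii)$ Every kernel \eqref{K} that represents the resolvent of a self-adjoint relation is
a limiting Green's matrix. All limiting Green's matrices represent such resolvents if and
only if each of the two endpoints is in the limit point or limit circle case.
\end{theorem}
\begin{proof}
By Lemma \ref{lhol}\,$(ii)$, any sequence of regular problems has a subsequence along which
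both $M$-functions converge to attainable functions $M_\pm$. Since $M_--M_+$ is invertible,
the kernels then converge to \eqref{K}. Conversely, every pair of attainable functions
arises in this way, because the two boundary conditions can be chosen independently.

The kernel determines the pair $M_\pm$. Indeed, for $k>l$,
\begin{equation*}
K(z,k,l)=\Psi(z,k)\begin{pmatrix}\omega&\omega M_-\\M_+\omega&M_+\omega M_-\end{pmatrix}
\Psi(\bar z,l)^*.
\end{equation*}
A solution that vanishes at two consecutive points is trivial, so the values for
$k\in\{2,3\}$ and $l\in\{0,1\}$ determine the middle factor. Thus \eqref{K} is a limiting
Green's matrix if and only if both $M_+$ and $M_-$ are attainable.

Part $(i)$ now follows from Theorem \ref{tlim} and Lemma \ref{lstar}, part $(ii)$ from
Theorem \ref{tdisc}, and part $(iii)$ from Corollary \ref{crank} and Theorem
\ref{tgreen}\,$(iii)$.
\end{proof}

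We close with the half-line $(0,\infty)$; the left half-line follows by reflection. Let
$K_+$ be the kernel obtained from \eqref{K} by replacing $U_-$ with $\Phi$ and $\omega$
with $I_m$. The regular problems now carry the conditions $\wti\alpha\hatt y(0)=0$ and
$\wti\beta(\ell)\hatt y(\ell)=0$.

\begin{theorem}\label{thalf}
Assume Hypothesis \ref{h} on $(0,\infty)$, and let $M_+$ be a Weyl--Titchmarsh function
with parameter $F_+$. \\
$(i)$ For $z\in\bbC_+$ and $f\in\calH$, the sequence $y=\sum_{l>0}K_+(z,\cdot,l)A(l)f(l)$
equals $R(z,F_+(z))f$. It is the unique solution of \eqref{nonh} in $\calH$ that satisfies
$\wti\alpha\hatt y(0)=0$ and the condition \eqref{bc} at $\infty$. The latter can be
omitted if and only if $n_+(\infty)=0$. \\
$(ii)$ $K_+$ is a pointwise limit of regular Green's matrices with $\ell\to\infty$ if and
only if $F_+=V\star Y$ for some $V\in{\rm U}(m)$ and $Y\in\calE_+$. All such limits
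represent resolvents of self-adjoint extensions of $T_+$ in $\calH$ if and only if $\infty$
is in the limit point or limit circle case.
\end{theorem}
\begin{proof}
The sequence $y$ is given by \eqref{G} with $g=f$, and the series there converges by Lemma
\ref{lpar}\,$(iii)$. So $y=R(z,F_+(z))f$, by \eqref{GR} and truncation of $f$. Since
$[U_+(\bar z),\Phi(z)]=-I_m$, the assertions about the boundary conditions follow as in the
proof of Theorem \ref{tgreen}. For $k>l$ one has
$K_+(z,k,l)=U_+(z,k)\Phi(\bar z,l)^*$. As in the proof of Theorem \ref{tmain}, convergence
of the kernels is thus equivalent to convergence of the $M$-functions. By \eqref{RW},
$R(\cdot,F_+(\cdot))$ is the resolvent of a self-adjoint relation exactly when $F_+$ is
constant and unitary. Part $(ii)$ now follows from Theorem \ref{tlim} and Corollary
\ref{crank}.
\end{proof}

\end{document}
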